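# Walrasian Dynamics without an Equilibrium: Best Responses in Multi-unit Markets with Arbitrary Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers several goods, each in many indivisible units, and sells every unit by a first-price auction. The buyers take turns to best respond. When their valuations have complements, neither a Walrasian equilibrium nor a pure Nash equilibrium need exist, however large the market is.

We show that the bidding nevertheless allocates the goods almost optimally. Consider $K$ goods and buyers with arbitrary monotone valuations, each wanting at most $d$ units and having value at most $V$. With a fine bid grid and arbitrarily small random fees that break ties, the dynamic reaches welfare $\mathrm{OPT}-8KdV$ from any starting bids in polynomially many rounds, and never again falls below it. The loss does not depend on the number of buyers or on the supply. For $d=3$ it is optimal, up to a constant factor, among polynomial-time procedures. The key is an exact identity: round-robin best responses execute Walras's tâtonnement. For one good, concave valuations and hard budgets, the identity also yields convergence to a pure Nash equilibrium from every profile, for any number of buyers.

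## 1 Introduction

Walras described both a state, in which prices clear the market, and a process, in which an auctioneer moves each price in the direction of excess demand. As an account of how markets work, the process has two gaps. No participant plays the auctioneer [Fis72]. And when goods are indivisible, the state it searches for can be absent once we leave special classes of valuations such as gross substitutes [KC82].

A natural replacement for the auctioneer is an auction in which the buyers keep revising their bids. Nisan, Schapira, Valiant and Zohar [NSVZ11] asked where such repeated best responses give good approximation guarantees. Brânzei and Filos-Ratsikas [BF19] gave an answer for one good and buyers with linear valuations and budgets. Walrasian equilibria need not exist there, yet best responses started from the truth lose at most one buyer's budget in welfare, under any envy-free pricing mechanism. They asked what happens from arbitrary starting states and for more general valuations.

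We take up both questions together, with any number of goods and no restriction on complements. The scenario is an online marketplace that lists each unit separately, displays the standing bids, and lets the buyers revise theirs in turn. In this generality the bidding may never stop. We therefore ask for a guarantee that holds at every moment at which the seller might close the market.

### 1.1 Our Results

There are $n$ buyers, $K$ goods and $m$ units in total. Each buyer has a monotone valuation bounded by $V$ and has no use for more than $d$ units. Bids are multiples of an increment $\epsilon$. The buyers move in a fixed cyclic order, and the seller breaks ties in the same order. A mover picks a most profitable set of units, bids just enough to win it, and changes its other bids as little as possible.

**Theorem 1.1 (Welfare; informal).** *Consider any market in which every good has more than $d$ units. Suppose the seller adds arbitrarily small random per-unit fees and $\epsilon$ is polynomially small. With high probability over the fees, from every starting profile and at every step after polynomially many rounds:*

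- *the social welfare is at least $\mathrm{OPT}-8KdV$;*
- *there are prices, one per good, at which all but $6Kd$ buyers hold the bundle they demand.*

For instance, suppose there are $s$ units of each good, $\mathrm{OPT}=\Omega(Ks)$ and $V=O(d)$. Then the dynamic keeps a $1-O(d^2/s)$ fraction of the optimal welfare, for any number of goods. To our knowledge this is the first guarantee of near-optimal welfare for best responses in item auctions with arbitrary complements. Without the fees, a quarter of the welfare can be lost at the end of every round (Example 2). The dependence on $K$ and $V$ cannot be improved.

**Theorem 1.2 (Lower bound; informal).** *For $d=3$ and any supply, no polynomial-time procedure guarantees a loss of $o(KV)$, unless $\mathsf{NP}\subseteq\mathsf{BPP}$.*

The analysis rests on the following fact, which makes no assumption on preferences.

**Theorem 1.3 (Best response is tâtonnement; informal).** *From the second round on, each round changes the price of every unit by exactly $\epsilon$ times its excess demand, subject to prices staying nonnegative.*

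It follows that in every market, with or without fees, prices approach the competitive prices of the fractional relaxation and stay near them. The identity also applies to hard budgets. The next result covers the markets of [BF19], sold through a different mechanism, and does not need the budgets to be public.

**Theorem 1.4 (Convergence with budgets; informal).** *With one good, concave valuations and hard budgets, the dynamic reaches a pure Nash equilibrium from every profile, for every $n$ and $\epsilon$. Unless one buyer wins everything, the winning bids are within $\epsilon$ of each other, and either all units are sold or the lowest price is the minimum bid.*

### 1.2 Related work

Best responses are known to converge in unit-demand and position auctions [NSVZ11, CD11, CDE+14]. For simultaneous second-price auctions with XOS valuations, Christodoulou, Kovács and Schapira [CKS16] gave a dynamic that converges but may take exponential time.

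The closest earlier work is by Dütting and Kesselheim [DK17], who also bound the welfare at every step of a round-robin dynamic that need not converge. They obtain a $1/3$ fraction of the optimum for XOS valuations and $\Omega(1/\log m)$ for subadditive ones. They show that the latter is nearly tight without overbidding. Their bounds need no large supply and take effect after one round. Ours needs both supply and time, but allows complements and tends to the full optimum.

Lock et al. [LEK+25] study bilateral offers in trading networks and prove convergence on sparse networks. Finster et al. [FGLT26] extend this, and analyze a central price clock as a stochastic subgradient method. In our setting there is no clock, and all buyers compete for each unit.

Pure equilibria of first-price item auctions correspond to Walrasian equilibria [Bik99, HKMN11], which is why they can fail to exist. With identical units, their winning bids are nearly uniform [GG23]. Near-optimal price of anarchy bounds for large markets [CT16, FIL+16] concern other payment rules and rely on uncertainty about supply or participation. They do not cover best-response paths.

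We borrow several tools. The view of tâtonnement as descent on a convex function is standard [CCD13, PLW20], and our price process is an incremental subgradient method [NB01]. The bound on its last iterate uses the argument of Shamir and Zhang [SZ13]. That nonconvexity affects only about as many buyers as there are goods goes back to Starr [Sta69]. Perturbations that control over-demand appear in [HMR+16], and our Lemma 3.5 builds on the isolation lemma [MVV87, KS01].

## 2 Model and Preliminaries

A *multi-unit market* has buyers $1,\dots,n$, with $n\ge2$, and goods $1,\dots,K$. Good $g$ comes in $s_g$ identical units, numbered $1,\dots,s_g$. Let $M$ be the set of all units and $m=|M|$. A *bundle* is an integer vector $x$ with $0\le x_g\le s_g$. We identify a set of units with its bundle when evaluating it.

Buyer $i$ has a nondecreasing valuation $v_i$ with $v_i(0)=0$ and values at most $V$. Every bundle contains a bundle of at most $d$ units that has the same value for $i$. We write $\mathcal X$ for the set of bundles with at most $d$ units. The *social welfare* of an allocation is the sum of the buyers' values, and $\mathrm{OPT}$ is its maximum. For $q\in\mathbb R^M$ we write $q(S)=\sum_{j\in S}q_j$.

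**The auction.** Fix $0<\epsilon\le V$. Buyer $i$ places a bid $b_{ij}\in\{0,\epsilon,2\epsilon,\dots\}$ on each unit $j$. A unit goes to the highest positive bid, with ties resolved for the buyer of lowest index. It is unsold if all bids are zero.

For each unit of good $g$ that it wins, buyer $i$ pays its bid plus a *fee* $f_{ig}\in[0,\sigma]$ announced in advance. Fees may be zero. Utility is value minus payment, so the buyer acts on its *net valuation*
$$w_i(x)=v_i(x)-\sum_g f_{ig}x_g .$$

**The dynamic.** The starting bids are arbitrary, and $\bar b$ denotes the largest. In each *round*, buyers $1,\dots,n$ move in this order. The mover's *threshold* $t_j\ge\epsilon$ for unit $j$ is the least bid with which it would win $j$.

The mover $i$ *picks* a set $S$ maximizing $w_i(S)-t(S)$. Ties between bundles are broken arbitrarily. Within a good it takes the units of lowest threshold, and lower-numbered units first among equals. It then sets
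$$b_{ij}\leftarrow\begin{cases}t_j&\text{if } j\in S,\\ \min\{b_{ij},\,t_j-\epsilon\}&\text{otherwise.}\end{cases}$$
This is a best response. Among the best responses that win $S$, it is the closest to the old bids.

Since thresholds are positive, a pick has at most $d$ units. Since a pick is no worse than the empty set, each of its units has threshold at most $V$. Between its moves, a buyer loses a unit only if another buyer picks it. It may also gain units that their holders give up.

**Competitive prices.** For $q\in\mathbb R^M_+$ let
$$u_i(q)=\max_{|S|\le d}\big(w_i(S)-q(S)\big),\qquad L(q)=q(M)+\sum_i u_i(q),\qquad L^*=\min_{q\ge0}L(q).$$
We call the minimizers *competitive prices*. By linear programming duality, $L^*$ is the best net value of a fractional allocation. When a Walrasian equilibrium for the net valuations exists, the minimizers are exactly its prices [BM97].

Evaluating each $u_i$ at buyer $i$'s share of an optimal allocation, trimmed to $d$ units, gives
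$$L^*\ge \mathrm{OPT}-\sigma m. \tag{1}$$
Lowering a price that exceeds $V$ to $V$ changes no $u_i$, so some minimizer lies in $[0,V]^M$. We regard $p\in\mathbb R_+^K$ as the vector that prices each unit of good $g$ at $p_g$.

**Example 1 (No equilibrium in large markets).** Take one good with an odd number $m\ge3$ of units. There are $n\ge m$ buyers, who value two or more units at $2$ and one unit at $0$. Then $\mathrm{OPT}=m-1$. Giving each buyer a random pair with probability $m/(2n)$ is a fractional allocation, so $L^*\ge m-\sigma m$.

Suppose a pure Nash equilibrium has winning bids $P$, with $P_j=0$ for unsold units. All thresholds are at most $P_j+\epsilon$, so buyer $i$ has utility at least $u_i(P)-2\epsilon$. Summing gives $\mathrm{OPT}\ge L(P)-2n\epsilon$. Hence there is no pure Nash equilibrium when $2n\epsilon+\sigma m<1$.

## 3 Dynamics

Let $t_i^r$ be the vector of thresholds that buyer $i$ faces at its move in round $r$, and let $S_i^r$ be its pick. The *prices* of round $r$ are $q^r=t_1^r-\epsilon\mathbf 1$. We also define $t_{n+1}^r=t_n^r+\epsilon\mathbf 1_{S_n^r}$. Proofs omitted from this section are in Appendix A.

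**Theorem 3.1 (Best response is tâtonnement).** *Whatever sets the buyers pick, for every $r\ge2$ and every $i$,*
$$t_{i+1}^r=t_i^r+\epsilon\mathbf 1_{S_i^r}\qquad\text{and}\qquad q^{r+1}=\Big[q^r+\epsilon\Big(\sum_i\mathbf 1_{S_i^r}-\mathbf 1\Big)\Big]^+ .$$
*The same holds for $r=1$ if every winning bid of the starting profile equals its threshold.*

*Proof.* Fix a unit. Give a bid $b$ of buyer $i$ the *rank* $nb/\epsilon-i$, and give the seller the permanent rank $-1/2$. Zero bids have rank at most $-1$, and positive bids have rank at least $0$. So the unit goes to the participant of highest rank, and it is unsold when that is the seller.

The ranks of buyer $i$ are congruent to $-i$ modulo $n$. Let $a$ be the highest rank among the other participants. The rank $\theta$ of $i$'s threshold is the least integer above $a$ in this residue class, so
$$\theta-n<a<\theta. \tag{2}$$

Call the unit *tight* if the two highest ranks differ by less than $n$. An unsold unit is tight, and a sold unit is tight exactly when its winner bids its threshold.

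Suppose $i$ moves. If it picks the unit, its rank becomes $\theta$. If it held the unit and does not pick it, its rank becomes $\theta-n$. In both cases the unit is then tight, by (2). In the remaining case no rank changes. Thus tightness is never lost, and it is gained as soon as the unit is picked or its holder moves. Every unit is therefore tight after round 1.

Now suppose the unit is tight after $i$'s move. Let $i'$ be the next mover and $\theta'$ the rank of its threshold, so $\theta'\equiv\theta-1 \pmod n$.

*Case 1: $i$ picked the unit.* The highest rank is $\theta$ and belongs to $i$. Hence $\theta'=\theta+n-1$.

*Case 2: $i$ did not pick it, and $\theta=0$.* The unit is unsold, so $\theta'=n-1$.

*Case 3: $i$ did not pick it, and $\theta\ge1$.* All ranks are below $\theta$, and only $i'$ can have rank $\theta-1$. Hence $\theta'\le\theta-1$. If $a$ is not the rank of $i'$, then $\theta'>a>\theta-n$. If it is, then $a=\theta-1$ by (2), and by tightness another participant has rank above $\theta-1-n$. Either way $\theta'>\theta-1-n$, so $\theta'=\theta-1$.

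It remains to translate ranks into bids. Let $t$ be $i$'s threshold. For buyer $i'$, rank $\theta-1$ is the bid $t$ if $i<n$, and the bid $t-\epsilon$ if $i=n$. Adding $n$ to a rank adds $\epsilon$ to the bid. Case 2 occurs only when $i=n$ and $t=\epsilon$. This proves the first identity. It also shows that $t_1^{r+1}=\max\{\epsilon,\,t_{n+1}^r-\epsilon\}$ coordinatewise, which is the second. ∎

It is convenient to split the end of a round into two steps. First *the seller picks* every unit whose threshold is $\epsilon$, raising it by $\epsilon$. Then all thresholds drop by $\epsilon$.

**Lemma 3.2.** *From round $r_0=2+\bar b/\epsilon$ on, all thresholds lie in $[\epsilon,V+\epsilon]$. In particular $q^r\in[0,V]^M$.*

*Proof.* No bid is ever raised above $V$, so round 2 starts with thresholds at most $\max\{\bar b,V\}+\epsilon$. A unit whose threshold exceeds $V$ is not picked, so its threshold falls by $\epsilon$ per round. A pick lifts a threshold to at most $V+\epsilon$. ∎

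We next describe which units are picked. Fix a good with $s$ units. Give its unit number $j$, with current threshold $t_j$, the *height* $h_j=st_j/\epsilon+j$. Heights are distinct modulo $s$. Every pick, including the seller's, takes some number of the lowest units and adds $s$ to their heights. The drop at the end of a round subtracts $s$ from all heights.

The good is *balanced* if its heights are $s$ consecutive integers. Define
$$\Phi=\sum_{j<k}\big\lfloor |h_j-h_k|/s\big\rfloor .$$

**Lemma 3.3 (Sweeping).** *The following hold for every good from round $r_0$ on.*

1. *$\Phi\le s^2V/(2\epsilon)$, $\Phi$ never increases, and $\Phi=0$ exactly when the good is balanced. If $\Phi>0$, any pick of some but not all of its units decreases $\Phi$.*
2. *If the good is balanced, its thresholds differ by at most $\epsilon$, and successive picks run through its units in cyclic order.*
3. *If $s>d$, the good is balanced from round $r_0+\lceil s^2V^2/\epsilon^2\rceil$ on.*

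*Proof.* (1) By Lemma 3.2, each term of $\Phi$ is at most $V/\epsilon$. All terms vanish exactly when the $s$ distinct heights differ by less than $s$, that is, when they are consecutive.

A term changes only when the lower unit of its pair is picked and the higher one is not. The gap $D$ then becomes $|D-s|$. The term falls by one if $D>s$, and stays zero if $D<s$. A pick of some but not all units separates the lowest unit from the highest. Their gap exceeds $s$ when $\Phi>0$.

(2) Thresholds that differ by $2\epsilon$ or more give heights that differ by more than $s$. If the heights are $y,\dots,y+s-1$, then picking $x$ units takes heights $y,\dots,y+x-1$ and replaces $y$ by $y+x$. A unit's number is its height modulo $s$, which the drop does not change.

(3) While $\Phi>0$, every pick by a buyer that includes a unit of the good decreases $\Phi$, because $d<s$. If there is no such pick for $\lfloor V/\epsilon\rfloor+1\le2V/\epsilon$ rounds, the seller picks a unit of the good. The seller does not pick them all, since equal thresholds are balanced. So $\Phi$ decreases at least once every $2V/\epsilon$ rounds. ∎

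### 3.1 Prices and Revenue

The next theorem holds for any fees, including zero.

**Theorem 3.4 (Prices).** *Let $C=3n^2d+m$. For every starting profile and every round $r\ge r_0+\lceil V^2/\epsilon^2\rceil$,*
$$L(q^r)\le L^*+\epsilon\, C\,\big(2+\ln(V/\epsilon)\big).$$

*Proof.* Consider a round $r\ge r_0$ and put $z=\sum_i\mathbf 1_{S_i^r}-\mathbf 1$. By Theorem 3.1, each threshold in this round exceeds the corresponding entry of $q^r$ by between $\epsilon$ and $n\epsilon$. Hence
$$w_i(S_i^r)-q^r(S_i^r)\ge u_i(q^r)-nd\epsilon .$$
For any $\pi\ge0$ it follows that
$$L(\pi)\ge\pi(M)+\sum_i\big(w_i(S_i^r)-\pi(S_i^r)\big)\ge L(q^r)-n^2d\epsilon+\langle q^r-\pi,z\rangle .$$
Each unit is picked by at most $n$ buyers, and the picks have total size at most $nd$. So $\|z\|^2\le n^2d+m$. Taking positive parts does not increase the distance to $\pi$, so Theorem 3.1 gives
$$\|q^{r+1}-\pi\|^2\le\|q^r-\pi\|^2-2\epsilon\big(L(q^r)-L(\pi)\big)+\epsilon^2C. \tag{3}$$

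Now fix $r$ as in the statement and let $T=\lceil V^2/\epsilon^2\rceil$. For $k\le T$, let $A_k$ be the average of $L$ over $q^{r-k+1},\dots,q^r$. Sum (3) over the $T$ rounds ending with $r$, taking for $\pi$ a minimizer in $[0,V]^M$. This gives
$$A_T\le L^*+\frac{mV^2}{2\epsilon T}+\frac{\epsilon C}{2}\le L^*+\epsilon C .$$
Next sum (3) over the $k$ rounds ending with $r$, taking $\pi=q^{r-k+1}$. This gives $L(q^{r-k+1})\ge A_k-\epsilon C/2$. Therefore
$$(k-1)A_{k-1}=kA_k-L(q^{r-k+1})\le(k-1)A_k+\epsilon C/2 .$$
Dividing by $k-1$ and summing over $k=2,\dots,T$ yields
$$L(q^r)=A_1\le A_T+\tfrac12\epsilon C(1+\ln T).$$
The claim follows from $T\le2V^2/\epsilon^2$. ∎

Since units are tight, a winning bid is at most $\epsilon$ below the next mover's threshold and never above it. So before each move of round $r$, the seller's revenue from bids lies between $q^r(M)$ and $q^r(M)+nm\epsilon$. As $L$ is continuous on $[0,V]^M$, the long-run prices approach the set of competitive prices as $\epsilon\to0$, and the revenue approaches the range of competitive revenues.

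### 3.2 Social Welfare

Nearly competitive prices do not by themselves give a good allocation, because many indifferent buyers can crowd onto the same good. The fees prevent this at all prices simultaneously.

From now on the fees are independent and uniform on $[0,\sigma]$, where $0<\sigma\le V/m$. Fix $\delta\in(0,1)$ and put
$$\mu=\frac{\delta\sigma^2}{60\,Vd^3n^2},\qquad h=\frac{\mu}{2d}.$$
A bundle $x\in\mathcal X$ is *$\lambda$-optimal* for buyer $i$ at $p\in\mathbb R^K_+$ if $w_i(x)-\langle p,x\rangle\ge u_i(p)-\lambda$. A buyer is *undecided* at $p$ if it has at least two $\mu$-optimal bundles, and *decided* otherwise.

**Lemma 3.5 (Few undecided buyers).** *With probability at least $1-\delta$, fewer than $2K$ buyers are undecided at each $p\in[0,V]^K$.*

**Lemma 3.6 (Near clearing).** *Let $p\in[0,V]^K$ satisfy $L(p)\le L^*+h$, and suppose fewer than $2K$ buyers are undecided at $p$. Let $x_i$ be any $\mu$-optimal bundle for buyer $i$ at $p$, and put $z_g=\sum_ix_{ig}-s_g$. Then*
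$$\sum_g z_g^+\le2Kd\qquad\text{and}\qquad\sum_g p_g(-z_g)^+\le2KdV .$$

*Proof.* Let $U$ be the set of undecided buyers. Changing each price by at most $h$ changes the utility of each bundle in $\mathcal X$ by at most $\mu/2$. So under such a change, $x_i$ remains optimal for every $i\notin U$.

Obtain $p'$ from $p$ by adding $h$ to the price of each good with $z_g>0$. A decided buyer's utility falls by $h$ for each unit of such a good in $x_i$. An undecided buyer's utility does not rise, and its bundle has at most $d$ units. Hence
$$L(p')\le L(p)-h\sum_gz_g^++hd|U| .$$
Since $L(p')\ge L^*\ge L(p)-h$, we get $\sum_gz_g^+\le d|U|+1\le2Kd$.

Obtain $p''\ge0$ from $p$ by subtracting $hp_g/V$ from the price of each good with $z_g<0$. A decided buyer gains exactly the reduction in the cost of $x_i$, and an undecided buyer gains at most $hd$. Hence
$$L(p'')\le L(p)-\frac hV\sum_gp_g(-z_g)^++hd|U| .$$
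In the same way, $\sum_gp_g(-z_g)^+\le V(d|U|+1)\le2KdV$. ∎

**Theorem 3.7 (Welfare from any profile).** *Suppose $s_g>d$ for every good, and*
$$\epsilon\,\big(2+\ln(V/\epsilon)\big)\le\frac{h}{4n^2d+m}. \tag{4}$$
*With probability at least $1-\delta$ over the fees, the following holds for every starting profile. After every move made later than round $r_0+\lceil m^2V^2/\epsilon^2\rceil$:*

- *the social welfare is at least $\mathrm{OPT}-8KdV$;*
- *there is $p\in[0,V]^K$ at which all but $6Kd$ buyers have a unique optimal bundle, fees included, and hold a set containing it.*

Condition (4) can be met with $V/\epsilon$ polynomial in $n$, $m$, $V/\sigma$ and $1/\delta$.

*Proof.* Assume the event of Lemma 3.5. Consider the moment just after buyer $\ell$ moves in round $r+1$, where $r\ge r_0+\lceil m^2V^2/\epsilon^2\rceil$. By Lemma 3.3, all goods are balanced from round $r$ on. Let $x_i^r$ and $x_i^{r+1}$ be the bundles that buyer $i$ picks in the two rounds. Let $x_i$ be its latest pick, which is $x_i^{r+1}$ for $i\le\ell$ and $x_i^r$ for $i>\ell$.

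*Step 1: uniform prices.* Let $p_g$ be the least entry of $q^r$ among the units of good $g$. By balance, $p\le q^r\le p+\epsilon\mathbf 1$. Theorem 3.4 and (4) give
$$L(p)\le L(q^r)+nd\epsilon\le L^*+h .$$
By Theorem 3.1, every threshold that a buyer faces for good $g$ in rounds $r$ and $r+1$ lies in $[p_g,\,p_g+2n\epsilon]$. So every pick in these rounds is $2nd\epsilon$-optimal at $p$. By (4), $2nd\epsilon\le\mu$ and $2n^2d\epsilon\le h\le V$.

Thus Lemma 3.6 applies both to $(x_i^r)_i$ and to $(x_i)_i$. Moreover, a decided buyer picks its unique optimal bundle in both rounds.

*Step 2: the latest picks have high value.* Using the second bound of Lemma 3.6 and then (1),
$$\begin{aligned}\sum_iv_i(x_i)\ \ge\ \sum_iw_i(x_i)\ &\ge\ \sum_i\big(u_i(p)+\langle p,x_i\rangle\big)-2n^2d\epsilon\\ &\ge\ L(p)-2KdV-V\ \ge\ \mathrm{OPT}-2KdV-2V .\end{aligned}$$

*Step 3: few buyers have been outbid.* Consider the window that consists of the moves of buyers $\ell+1,\dots,n$ in round $r$, the seller's pick at the end of round $r$, and the moves of buyers $1,\dots,\ell$ in round $r+1$. It contains the latest pick of every buyer.

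Let $N_g$ count the units of good $g$ picked in the window, with multiplicity. Picks run through the units cyclically. So exactly $(N_g-s_g)^+$ of these selections are followed by another selection of the same unit within the window. Hence at most $\sum_g(N_g-s_g)^+$ buyers have lost part of their latest pick.

Let $e_g$ be the number of units of $g$ that the seller picks at the end of round $r$. Then
$$N_g=\Big(e_g+\sum_ix_{ig}^r\Big)+\sum_{i\le\ell}\big(x_{ig}^{r+1}-x_{ig}^r\big).$$
The seller never picks a unit that a buyer picked in the same round, since that unit has threshold at least $2\epsilon$. By the cyclic order, $e_g>0$ therefore implies $e_g+\sum_ix_{ig}^r\le s_g$. So in all cases
$$\Big(e_g+\sum_ix_{ig}^r-s_g\Big)^+=\Big(\sum_ix_{ig}^r-s_g\Big)^+ .$$
By Lemma 3.6, these terms sum over the goods to at most $2Kd$.

Only undecided buyers contribute to the last sum in $N_g$. Each of them adds at most $d$ over all goods together. Hence $\sum_g(N_g-s_g)^+\le4Kd$.

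*Step 4: conclusion.* All but $4Kd$ buyers hold a set containing $x_i$. Valuations are monotone and at most $V$, so Step 2 bounds the welfare from below by
$$\mathrm{OPT}-6KdV-2V\ \ge\ \mathrm{OPT}-8KdV .$$
Excluding also the undecided buyers, of whom there are fewer than $2K$, gives the second claim. ∎

A loss of order $KV$ is unavoidable for any efficient procedure, strategic or not.

**Theorem 3.8 (Necessary loss).** *There is a constant $c>0$ such that the following holds for every $s\ge4$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no randomized polynomial-time algorithm finds an allocation of welfare at least $\mathrm{OPT}-cKV$, with probability at least $2/3$, in every market with $d=3$ and $s$ units of each good.*

Theorem 3.7 also fails if the fees are dropped, even for unit-demand buyers.

**Example 2 (Ties).** Take four goods with $s\ge2$ units each, no fees, and $\epsilon<1/2$. Four groups of $s$ unit-demand buyers move one group after another. They have value $1$ for the goods in $\{1,2\}$, $\{3,4\}$, $\{2,3\}$ and $\{4,1\}$ respectively, and break ties toward the odd-numbered good. So $\mathrm{OPT}=4s$.

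Initially the last two buyers bid $2\epsilon$ on each unit of good 1, and all other bids are zero. Theorem 3.1 applies from round 1, which starts with thresholds $(2,1,1,1)\epsilon$ on the four goods. The groups pick goods $2,3,3,4$, so the next round starts at $(1,1,2,1)\epsilon$. They then pick $1,4,2,1$, which restores $(2,1,1,1)\epsilon$.

At the end of every round, one group holds nothing that it values. The welfare is then at most $3s$.

## 4 Markets with Budgets

We now consider one good with $m$ units, no fees, and no bound on the size of a pick. Buyer $i$ has marginal values $a_{i1}\ge\dots\ge a_{im}\ge0$ and a budget $B_i$. Its utility is $-\infty$ if it pays more than $B_i$. Constant marginal values give the markets of [BF19]. In this section $V\ge\epsilon$ is an upper bound on the marginal values.

The mover picks the $x$ lowest units. Here $x$ is the largest number such that the $x$-th lowest threshold is at most $a_{ix}$ and the $x$ lowest thresholds sum to at most $B_i$, or zero if there is no such number. By concavity this is a best response. We write $D_i(p)$ for the value of $x$ when all thresholds equal $p$.

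Theorem 3.1 holds for arbitrary picks. Lemma 3.2 and parts 1 and 2 of Lemma 3.3 use only that picks take the lowest units, at thresholds at most $V$. So all of these still apply.

**Theorem 4.1 (Convergence).** *From every starting profile, the dynamic reaches a pure Nash equilibrium within $\bar b/\epsilon+O(m^2V^2/\epsilon^2)$ rounds. Unless one buyer wins all the units, there is a price $p\ge\epsilon$ such that in this equilibrium:*

- *every winning bid is $p$ or $p+\epsilon$;*
- *buyer $i$ wins between $D_i(p+2\epsilon)$ and $D_i(p)$ units;*
- *all units are sold if $p>\epsilon$.*

*Proof.* Call a round $r\ge r_0$ *stationary* if $t_1^{r+1}=t_1^r$. By Theorem 3.1, each buyer then faces the same thresholds in round $r+1$ as in round $r$. It makes the same pick and changes no bid. So a stationary round ends in a pure Nash equilibrium. We bound the time until one occurs.

*Case 1: the good is unbalanced.* Consider a run of complete rounds during which $\Phi$ is constant and positive. By Lemma 3.3, each buyer picks all units or none, and the seller picks none. So the thresholds have the form $t+c\epsilon\mathbf 1$ for a fixed vector $t$ and an integer $c$.

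A move of buyer $i$ sends $c$ to $c$ or to $c+1$, by a rule that depends only on $i$ and $c$. The end of a round sends $c$ to $c-1$. Such maps preserve the order of the integers, so the values of $c$ at the starts of successive rounds form a monotone sequence.

By Lemma 3.2, a stationary round occurs or $\Phi$ decreases within $O(V/\epsilon)$ rounds. The latter happens at most $m^2V/(2\epsilon)$ times.

*Case 2: the good is balanced.* The state is determined by the lowest height $y$. A move of buyer $i$ sends $y$ to $y+x_i(y)$, where $x_i(y)$ is the size of its pick. We claim that
$$x_i(y+1)\ge x_i(y)-1 .$$
Let $x=x_i(y)\ge2$. For $k<m$, the $k$-th lowest threshold in state $y+1$ equals the $(k+1)$-th lowest in state $y$. So in state $y+1$ the $x-1$ lowest units are affordable, and the last of them costs at most $a_{ix}\le a_{i,x-1}$. This proves the claim, and hence $y\mapsto y+x_i(y)$ is nondecreasing.

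The end of a round sends $y$ to $\max\{y,2m+1\}-m$, which is also nondecreasing. So the values of $y$ at the starts of successive rounds form a monotone sequence. They lie in a range of length $O(mV/\epsilon)$, so a stationary round occurs within that many rounds.

*The outcome.* In the equilibrium each buyer holds exactly its pick, so the picks are disjoint. Suppose no buyer wins all the units. If the good were unbalanced, then, as in Case 1, nobody would pick anything and the thresholds would drop. This contradicts stationarity.

So the good is balanced. Let $p$ be the lowest threshold at the start of a round. All thresholds are then $p$ or $p+\epsilon$. Each unit is picked by at most one buyer, at that threshold, which gives the first claim.

Every buyer faces thresholds in $[p,p+2\epsilon]$, and higher thresholds never enlarge a pick. This gives the second claim. An unsold unit has threshold $\epsilon$, which gives the third. ∎

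The market can thus clear even when it has no Walrasian equilibrium. An example from [BF19] has three units and two buyers, each with per-unit value $1.1$ and budget $1$. No uniform price sells exactly three units. For small $\epsilon$, Theorem 4.1 shows that the dynamic stops with all three sold.

## 5 Discussion

Our results concern one rule for selecting best responses, with a cyclic order that agrees with the tie-breaking. The buyers are myopic, and between its moves a buyer can be left holding units that it did not ask for. It would be interesting to know which other orders keep the loss independent of the size of the market, and whether the factor $d$ in Theorem 3.7 can be removed.

Theorem 3.1 also holds with budgets and several goods, but the function $L$ no longer governs demand there. We leave open what the dynamic achieves in that case.

## Appendix A: Dynamics

*Proof of Lemma 3.5.* First fix a price vector $p$ and a buyer $i$. We bound the probability that $i$ has two $2\mu$-optimal bundles. In that event there are an optimal bundle $x$ and a $2\mu$-optimal bundle $x'$ that differ in some coordinate $g$.

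Fix $g$ and all fees except $f_{ig}$. As a function of $f_{ig}\in\mathbb R$, the optimal utility is convex and piecewise linear, with slopes in $\{0,-1,\dots,-d\}$. It therefore has at most $d$ breakpoints.

Moving $f_{ig}$ by $2\mu$ in the direction that favors $x'$ makes $x'$ at least as good as $x$. The utilities of $x$ and $x'$ have different slopes, so a breakpoint lies within $2\mu$ of $f_{ig}$. This has probability at most $4\mu d/\sigma$. Summing over the goods gives the bound $4Kd\mu/\sigma$. These events are independent across buyers.

Now cover $[0,V]^K$ by a grid of spacing $\mu/d$, with at most $(2Vd/\mu)^K$ points. Moving from $p$ to the nearest grid point changes the utility of each bundle by at most $\mu/2$. So a buyer that is undecided at $p$ has two $2\mu$-optimal bundles at that grid point.

By a union bound over the grid points and the sets of $2K$ buyers, the lemma fails with probability at most
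$$\Big(\frac{2Vd}{\mu}\Big)^K\Big(\frac{en}{2K}\Big)^{2K}\Big(\frac{4Kd\mu}{\sigma}\Big)^{2K}=\Big(\frac{8e^2Vd^3n^2\mu}{\sigma^2}\Big)^K\le\delta^K\le\delta .$$
∎

*Proof of Theorem 3.8.* We use the following result of Petrank [Pet94]. There is $c_0>0$ such that, given a three-dimensional matching instance on three sets of size $k$, it is NP-hard to distinguish the case in which a matching of size $k$ exists from the case in which every matching has size at most $(1-c_0)k$.

Create one good for each of the $K=3k$ elements, with $s$ units each. For each triple, add a buyer with value $1$ for any bundle containing its three goods and value $0$ otherwise. For each good, add $s-1$ *padding* buyers with value $1$ for any bundle containing that good and value $0$ otherwise. Thus $d=3$ and $V=1$.

Let $\nu$ be the size of a maximum matching. Serving such a matching together with all padding buyers gives welfare $K(s-1)+\nu$.

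Conversely, suppose an allocation serves a family $\mathcal T$ of triples that covers good $g$ exactly $c_g$ times. At least $E=\sum_g(c_g-1)^+$ padding buyers are then unserved. Deleting a triple that meets another one lowers $E$ by at least one. So deleting at most $E$ triples leaves a matching, and $|\mathcal T|-E\le\nu$.

Hence $\mathrm{OPT}=K(s-1)+\nu$. With $c=c_0/4$ we have $cKV<c_0k$, so an allocation within $cKV$ of the optimum distinguishes the two cases. ∎
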